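# Automorphisms of cyclic orbifolds of lattice vertex operator algebras: Weyl groups and the Leech lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be a rootless even lattice and $g$ a fixed-point-free isometry of arbitrary order. We determine the full automorphism group of the orbifold $V_L^{\hat g}$, by explicit coset representatives and an order formula, unless some power of $g$ belongs to an explicit list of 18 types coming from the Leech lattice. Fifteen of these types always produce extra automorphisms. It follows that, for every order, extra automorphisms can exist only in the presence of Construction B or of the Leech lattice. This was previously known for prime order. The results also correct two theorems of Chen and Lam.

## 1. Introduction

All lattices are positive definite. Let $L$ be an even lattice without roots (vectors of norm 2). Let $g\in O(L)$ have order $n$ and no nonzero fixed vector; powers of $g$ may have fixed vectors. Let $\hat g$ be a lift of $g$ to the lattice vertex operator algebra (VOA) $V_L$, and put
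$$W=V_L^{\hat g}.$$
These are exactly the cyclic orbifolds of lattice VOAs with $W_1=0$. The group $\operatorname{Aut}W$ contains
$$G_0=N_{\operatorname{Aut}V_L}(\langle\hat g\rangle)/\langle\hat g\rangle,\qquad |G_0|=\frac{\det(1-g)\,|N_{O(L)}(\langle g\rangle)|}{n}$$
(see [CL1, §2]). Automorphisms outside $G_0$ are called *extra*. The problem is to decide when they exist and to determine $\operatorname{Aut}W$.

### Previous results

- Shimakura [Sh1] solved the case $n=2$.
- Lam and Shimakura [LS] classified the pairs with extra automorphisms when $n$ is prime. The lattice is then obtained by Construction B or is a coinvariant lattice of the Leech lattice. Kondo [Ko] computed four of the resulting groups.
- For composite $n$, Betsumiya, Lam and Shimakura [BLS] computed the groups for five coinvariant lattices of the Leech lattice.
- Chen and Lam studied the case $g^2=-1$ in [CL1], and the case where all nontrivial powers of $g$ are fixed-point-free in [CL2]. The second paper names the classification of all pairs $(L,g)$ as the goal.

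### New results

Write $D(L)=L^*/L$. For $h\in O(L)$, let $L_h$ be the sublattice orthogonal to the fixed vectors of $h$. Let $\operatorname{Weyl}(N)$ be the group generated by the reflections in the roots of $N$.

Let $\mathcal N(L,g)$ be the set of even lattices $N\supseteq L$ such that
$$N/L\text{ is cyclic of order }k=k_N\text{ dividing }n,\qquad (1-g)N\subseteq L,\qquad g^{n/k}\in\operatorname{Weyl}(N).$$
This set contains $L$. Put
$$\iota(L,g)=\sum_{N\in\mathcal N(L,g)}k_N\prod_{p\mid\gcd(k_N,\,n/k_N)}\Big(1-\frac1p\Big),$$
where $p$ runs over primes.

Let $\Lambda$ be the Leech lattice. An element $\gamma\in O(\Lambda)$ has Frame shape $\prod t^{b_t}$ if its characteristic polynomial is $\prod(x^t-1)^{b_t}$. We say that $h\in O(L)$ is of **Leech type** if $(L_h,h)\cong(\Lambda_\gamma,\gamma)$ for some $\gamma$ in the following list.

- **Regular types.** The Frame shapes $1^82^8,\ 2^{12},\ 1^63^6,\ 1^45^4,\ 1^37^3,\ 1^211^2,\ 1^123^1$, and the characteristic polynomials $\Phi_d^{24/\varphi(d)}$ for $d=6,10,14,15,21,26,35,39$.
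- **Exceptional types.** The Frame shapes $2^{16}/1^8,\ 3^9/1^3,\ 5^5/1$. In the first case $\Lambda_\gamma$ is the Barnes–Wall lattice $BW_{16}$, and we also allow $L_h$ to be any finite-index sublattice of $BW_{16}$ with $2L_h^*\subseteq L_h$.

**Theorem 1.1.** *Let $g$ have arbitrary order $n$.*

1. *There are $\iota(L,g)$ explicit automorphisms $\sigma_{N,s}$ of $W$ lying in distinct left cosets of $G_0$.*
2. *If no power of $g$ is of Leech type, they represent all the cosets. In particular,*
$$|\operatorname{Aut}V_L^{\hat g}|=\frac{\det(1-g)\,|N_{O(L)}(\langle g\rangle)|}{n}\;\iota(L,g).$$
3. *If some power of $g$ is of regular Leech type, then $W$ has an extra automorphism.*

Thus, if no power of $g$ is of exceptional type, **$W$ has an extra automorphism if and only if $\mathcal N(L,g)\ne\{L\}$ or some power of $g$ is of regular Leech type.** The next statement has no exceptions.

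**Corollary 1.2.** *If $W$ has an extra automorphism, then some power $h$ of $g$ is of Leech type, or has prime order $p$ with $L_h$ obtained by Construction B over $\mathbb Z_p$ in the sense of [LS]. If $L$ has minimal norm greater than 8, then $\operatorname{Aut}W=G_0$ for every $g$.*

Theorem 1.1 contradicts the main theorems of [CL1] and [CL2] as stated in their arXiv versions. Example 7.1 gives an infinite family of counterexamples that can be checked independently of the rest of this paper.

Two questions remain open here. We do not compute $|\operatorname{Aut}W|$ when a power of $g$ is of Leech type. We also give no complete existence criterion for the three exceptional types; Example 7.2 shows that the answer there can depend on more than $(L_h,h)$.

Following Shimakura, we study the action of $\operatorname{Aut}W$ on simple currents. The automorphisms $\sigma_{N,s}$ generalize the trialities of [FLM, LS]. The reflections in §4 generalize Miyamoto's $\sigma$-involutions [Mi1], using the familiar relation between parafermions and affine $\mathfrak{sl}_2$. The main step is the induction in §§5–6, which reduces arbitrary order to prime order or to a unimodular lattice.

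## 2. Background

We use the following known facts.

**(F1) Lattice VOAs** [DN; LS, §2]. For an even lattice $K$, the Lie algebra $(V_K)_1$ is reductive with Cartan subalgebra $\mathbb CK$. The automorphisms stabilizing $\mathbb CK$ are called lifts. They form an extension of $O(K)$ by the torus $\operatorname{Hom}(K,\mathbb C^*)$. A lift is inner exactly when its isometry lies in $\operatorname{Weyl}(K)$. The lifts of a fixed-point-free isometry are conjugate under the torus and have the same order as the isometry.

By conjugacy, all this holds for any Cartan subalgebra $\mathfrak c$, with $K$ replaced by the lattice of $\mathfrak c$-weights. The conformal vector equals $\omega_{\mathfrak c}$, where $\omega_E$ denotes the Heisenberg conformal vector of a nondegenerate abelian subspace $E$.

**(F2) Lie algebras** [He, Ch. X, §5]. Let $\phi$ be a finite-order automorphism of a reductive Lie algebra $\mathfrak g$. Then $\mathfrak g^\phi$ is reductive, and the centralizer in $\mathfrak g$ of a Cartan subalgebra of $\mathfrak g^\phi$ is a Cartan subalgebra of $\mathfrak g$. In particular, $\mathfrak g^\phi=0$ forces $\mathfrak g$ to be abelian.

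**(F3) Simple currents** [EMS, Ya, YY, Sh2]. Call a VOA *good* if it is simple, self-dual, rational, $C_2$-cofinite and of CFT type, and all its other irreducible modules have positive lowest weight. Lattice VOAs and their cyclic orbifolds are good [Mi2, CM, DRX], as are tensor products of good VOAs.

For good $X$, the simple currents $X^y$ form a finite abelian group $\mathcal C$, written additively. The lowest weight defines an $\operatorname{Aut}X$-invariant quadratic form $q:\mathcal C\to\mathbb Q/\mathbb Z$. Put $b(x,y)=q(x+y)-q(x)-q(y)$. If $q$ vanishes on a subgroup $I$, then:

- $X[I]=\bigoplus_{x\in I}X^x$ has a unique structure of a simple $I$-graded extension of $X$, and it is good.
- $\bigoplus_{x\in I}X^{y+x}$ is an irreducible $X[I]$-module twisted by the character $\exp(2\pi i\,b(y,\cdot))\in\hat I$. On $I^\perp$, this construction respects fusion products.
- Each $\tau\in\operatorname{Aut}X$ extends to an isomorphism $X[I]\to X[\tau I]$. The stabilizer of $I$ is $N_{\operatorname{Aut}X[I]}(\hat I)/\hat I$.

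The weight-one Lie algebra of a good VOA is reductive, and its simple ideals have positive integral levels [DM1, DM2].

**(F4) Twisted modules** [Le, BK, DRX, La]. Let $h$ be a power of $g$ of order $m$, and $\hat h$ the corresponding power of $\hat g$. Put $H=\mathbb CL$, and let $P:H\to H^h$ be the orthogonal projection. If the eigenvalues of $h$ are $\exp(2\pi i\vartheta)$ with $0\le\vartheta<1$, put
$$\rho(h)=\tfrac14\sum\vartheta(1-\vartheta).$$
An irreducible $\hat h$-twisted $V_L$-module has the form $M(1)[h]\otimes\mathbb C[\mu_0+P(L)]\otimes T$. The eigenvalues of the zero modes of $H^h$, called *momenta*, form the coset $\mu_0+P(L)$. Vectors of momentum $\mu$ have weights in
$$\rho(h)+\tfrac12|\mu|^2+\tfrac1m\mathbb Z_{\ge0},\tag{1}$$
and the lowest value is attained.

The module has quantum dimension $[D(L):D(L)^h]^{1/2}$. If it is $\hat g$-stable, its irreducible $W$-summands have that same quantum dimension. They are therefore simple currents exactly when $h$ acts trivially on $D(L)$. Each irreducible $W$-module occurs in a $\hat h$-twisted module for exactly one $h$.

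If $h$ is fixed-point-free, $T$ runs over the irreducible projective representations of $L/(1-h)L$ with a fixed cocycle. Hence $\operatorname{Hom}(L/(1-h)L,\mathbb C^*)$ permutes the irreducible twisted modules transitively. If $h$ is also trivial on $D(L)$, then
$$(\dim T)^2\,|D(L)|=\det(1-h).\tag{2}$$

### Elementary facts

Let $r_t$ be the number of eigenvalues of $h$ of order $t$, counted with multiplicity. Then [CL2, §4]
$$24\rho(h)=\sum_{t>1}r_t\,\kappa(t),\qquad \kappa(t)=1-t^{-2}\prod_{p\mid t}(-p).\tag{3}$$
We have $\kappa(t)\ge5/6$ for all $t>1$, and $\kappa(t)\ge1-\frac1{2p}$ if an odd prime $p$ divides $t$.

Since $(1-h)L^*=(1-h)L_h^*$, the isometry $h$ is trivial on $D(L)$ if and only if it is trivial on $D(L_h)$. In that case $m$ annihilates $D(L_h)$, because $\sum_{i<m}h^i$ vanishes on $L_h^*$.

Finally, let $\pi$ be an isometry of an integral lattice with $\pi^o=1$. If $\mu$ is the projection of a lattice vector $\beta$ to the fixed space, then
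$$o\,|\mu|^2=\sum_{i<o}(\beta|\pi^i\beta)\in\mathbb Z.\tag{4}$$

### Presentations

A *presentation* of $W$ is a cyclic subgroup $A'\subseteq\mathcal C$ with $q(A')=0$ and $W[A']\cong V_{L'}$ for a rootless lattice $L'$. A generator of its character group is then a lift of a fixed-point-free isometry $g'$ of order $|A'|$. Two presentations are *similar* if their isometries have the same characteristic polynomial.

The eigenspaces of $\hat g$ on $V_L$ form a presentation $A=\langle a\rangle$. Its stabilizer is $G_0$, and every $\tau A$ is a presentation similar to $A$.

For $y\in\mathcal C$, let $M_y=\bigoplus_{x\in A}W^{y+x}$. This is a $\hat g$-stable twisted $V_L$-module. We call the power of $g$ that twists it the *type* of $y$. The type has the same order as $b(a,y)$ and acts trivially on $D(L)$. The map $y\mapsto M_y$ identifies $A^\perp/A$ with $D(L)^g$.

In this language the known prime-order results read as follows.

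**(F5) Prime order** [Sh1; LS, Main Corollary 2 and §6]. Let $n=p$ be prime and $\tau\in\operatorname{Aut}W$.

- If $b(A,\tau A)=0$ and $\tau A\ne A$, then $L$ is obtained by Construction B over $\mathbb Z_p$.
- If $b(A,\tau A)\ne0$, then $(L,g)\cong(\Lambda_\gamma,\gamma)$, where $\gamma$ has one of the prime-order Frame shapes listed in §1, other than $2^{12}$.

**Lemma 2.1.** *If a power $h$ of $g$ acts trivially on $D(L)$, there is a simple current $x$ of type $h$ and lowest weight $\rho(h)$. In particular, the momentum $0$ occurs in $M_x$.*

*Proof.* The pairs $(1,\hat g)$ and $(\hat h,\hat g)$ are $SL_2(\mathbb Z)$-equivalent. By modular invariance [DLM], a modular transform of the nonzero graded trace of $\hat g$ on $V_L$ is a linear combination of graded traces of $\hat g$ on $\hat g$-stable irreducible $\hat h$-twisted modules. So one such module has nonzero trace.

Now $\hat g$ sends momentum $\mu$ to $g\mu$, and $g$ fixes only $0$. Hence the momentum $0$ occurs in this module. By (1), it contains a vector of weight $\rho(h)$. Take for $x$ a $W$-summand containing such a vector. ∎

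## 3. Presentations orthogonal to $A$

**Proposition 3.1.** *The presentations $A'$ with $|A'|=n$ and $b(A,A')=0$ correspond bijectively to the pairs $(N,s)$ with*
$$N\in\mathcal N(L,g),\qquad s\in\mathbb Z/k_N,\qquad \gcd(s,k_N,n/k_N)=1.$$
*There are $\iota(L,g)$ such pairs. Each of these presentations equals $\sigma_{N,s}A$ for an automorphism $\sigma_{N,s}$ of $W$.*

*Proof.* Let $N\supseteq L$ be even, with $N/L$ cyclic of order $k$ and $(1-g)N\subseteq L$. Fix an extension of $\hat g$ to $V_N$, and a generator $\chi$ of the character group of $N/L$. They commute, and $\hat g$ still has order $n$ by (F1). Thus
$$W=V_N^\Gamma,\qquad \Gamma=\langle\hat g\rangle\times\langle\chi\rangle\cong\mathbb Z_n\times\mathbb Z_k .$$
The eigenspaces of $\Gamma$ identify $\hat\Gamma$ with a subgroup of $\mathcal C$, in which $A$ is the annihilator of $\chi$.

*From $A'$ to $(N,s)$.* The VOA $W[A+A']$ extends $V_L$, so it equals $V_N$ for a unique $N$ as above. Here $k=[A':A\cap A']$ divides $n$. Put $r=n/k$.

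The annihilator $\Gamma'\subseteq\Gamma$ of $A'$ has order $k$ and meets $\langle\chi\rangle$ trivially. Hence $\Gamma'=\langle\hat g^r\chi^s\rangle$ for a unique $s\in\mathbb Z/k$. The quotient $\Gamma/\Gamma'$ is cyclic, which means $\gcd(s,k,r)=1$.

The VOA $V_N$ is also a lattice extension of $V_{L'}$, and $\Gamma'$ fixes $V_{L'}$ pointwise. So $\Gamma'$ lies in the torus of the Cartan subalgebra $\mathbb CL'$ and consists of inner automorphisms. By (F1), $g^r\in\operatorname{Weyl}(N)$.

*From $(N,s)$ to $A'$.* Since $\gcd(s,k,r)=1$, we can choose $j$ such that $u=s+jr$ is prime to $k$. Put $\gamma=\hat g\chi^{-j}$ and $\psi=\chi^u$. Then
$$\Gamma=\langle\gamma,\psi\rangle,\qquad \gamma^r\psi=\hat g^r\chi^s,$$
and $\gamma^r$ is inner.

Let $\mathfrak t=(V_N)_1^\gamma$. Since $W_1=0$, the automorphism $\psi$ has no nonzero fixed vector in $\mathfrak t$. By (F2), $\mathfrak t$ is abelian, and its centralizer $\mathfrak c$ is a Cartan subalgebra of $(V_N)_1$. Let $K$ be the lattice of $\mathfrak c$-weights. Then $\gamma$ is a lift of an isometry $\pi$ of $K$ with fixed space $\mathfrak t$.

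Since $\gamma^r$ is inner, $\pi^r$ lies in the Weyl group. It fixes $\mathfrak t$, which contains a regular vector, so $\pi^r=1$. Thus $\gamma^r\in\operatorname{Hom}(K,\mathbb C^*)$.

On $K_\pi=K\cap\mathfrak t^\perp$ the isometry $\pi$ is fixed-point-free. By (F1), $\gamma^r$ is trivial on $V_{K_\pi}$. Hence $\gamma^r$ is a character of the free group $K/K_\pi$, and
$$\gamma^r=\exp(y_{(0)})\quad\text{for some }y\in\mathfrak t.$$
Define
$$\sigma_{N,s}=\exp(z_{(0)}),\qquad z=(1-\psi)^{-1}y\in\mathfrak t .$$
This automorphism of $V_N$ commutes with $\gamma$ and conjugates $\psi$ to $\gamma^r\psi=\hat g^r\chi^s$. It therefore normalizes $\Gamma$ and restricts to $W$. It carries $A$ to the annihilator of $\hat g^r\chi^s$, which is consequently a presentation with invariants $(N,s)$.

Counting the admissible $s$ for each $N$ gives $\iota(L,g)$. ∎

## 4. Reflections

**Proposition 4.1.** *Let $x$ be a simple current of $W$ of lowest weight $\rho$, with $0<\rho<1$. Then $\rho=1-1/\ell$ for an integer $\ell$, the lowest weight space of $W^x$ has dimension one, and $\ell x=0$. There is an automorphism $R_x$ of $W$ acting on $\mathcal C$ by*
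$$R_x(y)=y+\big(\ell\,b(x,y)\big)\,x .$$

*Proof.* Choose a vector $\alpha$ with $|\alpha|^2/2=1-\rho$. Choose an integer $c>0$ with $cx=0$ and $c\rho\in\mathbb Z$. The lattice $K=\mathbb Zc\alpha$ is even, and $(x,\alpha+K)$ is a simple current of $W\otimes V_K$ of integral weight. It generates a good extension
$$U=\bigoplus_{j\in\mathbb Z}W^{jx}\otimes M(1,j\alpha),$$
where $M(1,\cdot)$ denotes a Heisenberg Fock module.

Since $W_1=0$, the line $\mathbb C\alpha$ is its own centralizer in the reductive Lie algebra $U_1$. Also $W^x_\rho\otimes e^\alpha$ is a nonzero root space. Thus $U_1\cong\mathfrak{sl}_2$ and $\dim W^x_\rho=1$. The level $\ell=2/|\alpha|^2$ is a positive integer, so $\rho=1-1/\ell$.

An inner automorphism $w$ inducing the Weyl reflection sends $\alpha$ to $-\alpha$. It therefore preserves the commutant $W$ of $\alpha$. Let $R_x=w|_W$.

Given $y\in\mathcal C$, choose $\mu\in\mathbb Q\alpha$ with $(\mu|\alpha)\equiv-b(x,y)\pmod{\mathbb Z}$. Then
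$$\bigoplus_{j\in\mathbb Z}W^{y+jx}\otimes M(1,\mu+j\alpha)$$
is an untwisted $U$-module. The coroot $\ell\alpha$ has integral eigenvalues on it, so $i=\ell(\mu|\alpha)$ is an integer. The element $w$ acts on this module and maps the Heisenberg vacuum space of momentum $\mu$ onto that of momentum $-\mu=\mu-i\alpha$. Hence $R_x(y)=y-ix$.

Increasing $(\mu|\alpha)$ by $1$ increases $i$ by $\ell$. This proves $\ell x=0$ and the formula. ∎

*Proof of Theorem 1.1(3).* Let the power $h$ be of regular Leech type and of order $m$. It acts trivially on $D(L_h)$, since $\Lambda$ is unimodular. Hence it acts trivially on $D(L)$.

If the type is not $2^{12}$, then (3) gives $\rho(h)=1-1/m$. Take $x$ as in Lemma 2.1. Then $\ell=m$, and $b(a,x)=c/m$ with $c$ prime to $m$. So $b(a,R_xa)=c^2/m\ne0$, and $R_x$ is extra.

If the type is $2^{12}$, then $h=g^{n/2}$ and $L_h\cong\sqrt2D_{12}^+$. In the standard coordinates put $\lambda=\sqrt2e_1$. For $\beta\in L$, pairing $i$ with $n-i$ in $\sum_{i<n}(\beta|g^i\beta)=0$ shows that $(\beta|h\beta)$ is even.

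Write $(1-h)\beta=\sqrt2v$ with $v\in D_{12}^+$. Then $|v|^2=|\beta|^2-(\beta|h\beta)$ is even, so $v\in D_{12}$ and $(\lambda|\beta)=v_1\in\mathbb Z$. Thus $N=L+\mathbb Z\lambda$ is an even overlattice of index 2 containing all the roots $\sqrt2e_i$.

The isometry $g$ permutes these roots up to sign, and $h$ is the product of their reflections. Hence $N\in\mathcal N(L,g)$, and Proposition 3.1 gives an extra automorphism. ∎

## 5. Presentations not orthogonal to $A$

In this section and the next, $A'=\langle a'\rangle$ is a presentation similar to $A$, and $b(a,a')$ has order $m>1$. Put
$$h=g^{n/m},\qquad h'=g'^{\,n/m},\qquad H'=\mathbb CL'.$$
The type of $a'$ generates $\langle h\rangle$, so $h$ acts trivially on $D(L)$. We have $A\cap A'\subseteq mA$ and
$$W[mA]=V_L^{\hat h},\qquad W[mA]_1=H^h,\qquad (1-h')H'=\bigoplus_{m\nmid j}W_1^{ja'}.$$

If the type of $y$ lies in $\langle h\rangle$, the $H^h$-eigenvalues on $M_y$ form a coset $\mu(y)\in H^h/P(L)$. The map $\mu$ is additive. Indeed, the untwisted $V_L^{\hat h}$-modules $\bigoplus_{x\in mA}W^{y+x}$ fuse according to addition of $y$, and intertwining operators add $H^h$-eigenvalues.

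Let $v$ be the order of $\mu(a')$, and let $o$ be the order of $va'$ modulo $A$.

**Lemma 5.1.** *We have $o\mid2m$. If $v$ is even, then $o\mid m$.*

*Proof.* If $y\in A^\perp$ and $\mu(y)=0$, then $M_y=V_{\lambda+L}$ for some $\lambda\in L_h^*$. So $m\lambda\in L$, that is, $my\in A$.

By Lemma 2.1, choose $x$ of the same type as $a'$ with $\mu(x)=0$. The lifts of $g$ are conjugate under the torus, so some lift $\theta$ of $-1$ commutes with $\hat g$. It preserves types, and it acts as $-1$ on momenta and on $A^\perp/A$.

Applying the first paragraph to $x-\theta x$ gives $2mx\in A$. Applying it to $va'-vx$ gives $m(va')\equiv v(mx)\pmod A$. Both claims follow. ∎

**Lemma 5.2.** *If $f\in\langle h\rangle$ has order $e$, then $2e\rho(f)\in\mathbb Z$. If $e$ is odd, then $e\rho(f)\in\mathbb Z$.*

*Proof.* The VOA $U'=W[mA+A']$ extends $V_{L'}$, so it is a lattice VOA. It is graded by the cyclic group $(mA+A')/mA$. Let $\phi$ generate the character group. Then $(U'_1)^\phi=H^h$. By (F2), the centralizer $\mathfrak c$ of $H^h$ in $U_1'$ is a Cartan subalgebra, and $\phi$ acts on it as a lattice isometry with fixed space $H^h$.

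Vectors in $\mathfrak c$ have momentum zero, so their degrees are multiples of $va'$. Hence $\phi^o=1$ on $\mathfrak c$.

Let $\mu$ be a momentum occurring in $\bigoplus_{x\in mA}W^{a'+x}\subseteq U'$. By (4), $o|\mu|^2\in\mathbb Z$. Since $v\mu\in P(L)$, (4) also gives $mv^2|\mu|^2\in\mathbb Z$. Lemma 5.1 now yields $m|\mu|^2\in\mathbb Z$ for either parity of $v$. The weights of $U'$ are integers, so (1) gives
$$2m\rho(h)\in\mathbb Z .$$

For the other powers we may take $f=h^u$ with $u=m/e$. Group the eigenvalues of $h$ other than $1$ into pairs $\exp(\pm2\pi ij/m)$, with $\epsilon\in\{0,1\}$ eigenvalues $-1$ left over. Let $J=\sum j^2$, summed over the pairs.

A pair contributes $j'(e-j')/(2e^2)$ to $\rho(f)$, where $j'$ is the residue of $j$ modulo $e$. Let $\delta=1$ for odd $u$ and $\delta=0$ for even $u$. Then, modulo $\mathbb Z$,
$$2e\rho(f)\equiv-\frac Je+\frac{\epsilon\delta e}8,\qquad 0\equiv u\cdot2m\rho(h)\equiv-\frac Je+\frac{\epsilon u^2e}8 .$$
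So $2e\rho(f)\equiv\epsilon e(\delta-u^2)/8$, which is an integer when $e$ is even. When $e$ is odd, $\rho(f)$ has odd denominator, and the congruence forces $e\rho(f)\in\mathbb Z$. ∎

**Lemma 5.3.** *Suppose $\rho(f)\ge1$ for all $1\ne f\in\langle h\rangle$. Then there is an $h$-stable rootless even lattice $N\supseteq L_h$, with $[N:L_h]\le2$, having the following property. The standard presentation $B$ of $V_N^{\hat h}$ has a similar presentation $B'$ such that $b(B,B')$ has order $m$.*

*Proof.* Keep $U'$ and $\mathfrak c$ from the last proof. By (1) and the hypothesis, the weight-one vectors of $W^{ja'}$ have momentum zero when $m\nmid j$. Thus $(1-h')H'\subseteq\mathfrak c$.

This space is orthogonal to $H^h$ by the grading. Since $A$ and $A'$ are similar, the two dimensions add up to $\operatorname{rank}L$. So $\mathfrak c=H^h\perp(1-h')H'$. Comparing with $H'=H'^{h'}\perp(1-h')H'$ and using (F1), we obtain
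$$\omega_{H^h}=\omega_{H'^{h'}}=:\omega^0\in W .$$
For a $W$-module $Y$, let $C(Y)$ be the kernel of $\omega^0_{(1)}$.

Write $U=W[A+mA']=V_{\tilde L}$. Then $C(U)=V_N$ with $N=\tilde L_h$. This VOA is graded by the cyclic group $(A+mA')/mA'$. Its degree-zero part is $C(W[mA'])$, which has no weight-one vectors because $W[mA']_1=H'^{h'}$. By (F2), $(V_N)_1$ is abelian, so $N$ is rootless. Symmetrically, $C(U')=V_{N'}$ with $N'$ rootless.

Let $X=C(W[mA+mA'])$. The character $\eta=\exp(2\pi i\,b(a',\cdot))$ acts on $V_N$ as a lift of a generator of $\langle h\rangle$, with fixed algebra $X$. The analogous statement holds for $V_{N'}$. So these two VOAs give similar presentations $B,B'$ of $X$, of order $m$.

A generator of $B'$ is $C\big(\bigoplus_{x\in mA+mA'}W^{a'+x}\big)$. It lies in $C\big(\bigoplus_{x\in A+mA'}W^{a'+x}\big)$, which is an $\eta$-twisted $V_N$-module. Hence $b(B,B')$ has order $m$.

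It remains to bound the index. Since $h'$ has order $m$, for each prime $p\mid m$ there is $j$ prime to $p$ with $W_1^{ja'}\ne0$. By the first paragraph, $v\mid j$. Thus $\gcd(v,m)=1$.

The group $N/L_h$ embeds in the momentum-zero part of $\tilde L/L=(A+mA')/A$. That part is generated by $mva'$, which has order at most 2 modulo $A$ by Lemma 5.1. ∎

## 6. The Leech lattice appears

**Theorem 6.1.** *In the setting of §5, some power of $h$ is of Leech type.*

*Proof.* We use induction on $m$, over all orbifolds and all pairs of similar presentations.

### Step 1. Reduction to $n=m$

Suppose first that some nontrivial power of $h$ has $\rho<1$. Choose such a power $f$ of least order $e$. Let $B$ be the standard presentation of $V_{L_f}^{\hat f}$.

Since $f$ is trivial on $D(L_f)$, an irreducible $\hat f$-twisted $V_{L_f}$-module is a sum of simple currents whose weights are distinct modulo $\mathbb Z$. One of them, $x$, therefore contains the whole lowest weight space $T$. Proposition 4.1 gives
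$$\rho(f)=1-1/\ell,\qquad \dim T=1,\qquad \ell x=0 .$$
The last equation implies $e\mid\ell$. By Lemma 5.2, either $\ell=e$, or $\ell=2e$ with $e$ even. By the formula for $R_x$, the order $e_1$ of $b(B,R_xB)$ is $e$ in the first case and $e/2$ in the second.

- If $e_1=1$, then $e=2$ and $\rho(f)=3/4$, so $L_f$ has rank 12. By (2), $L_f=2L_f^*$. Thus $L_f/\sqrt2$ is unimodular with no vector of norm 1, and so it is $D_{12}^+$ [CS, Ch. 16]. Hence $f$ is of type $2^{12}$.
- If $1<e_1<m$, the induction hypothesis applies to $B$ and $R_xB$.
- If $e_1=m$, then $e=\ell=m$. We replace $(L,g,A,A')$ by $(L_f,f,B,R_xB)$.

Suppose instead that all nontrivial powers of $h$ have $\rho\ge1$. We replace $(L,g,A,A')$ by $(N,h,B,B')$ from Lemma 5.3. To justify this, let a power $f$ be of Leech type on $N$. Since $\rho(f)\ge1$, it is of exceptional type, say of order $p$. We have $[N_f:L_f]\le2$, and $p$ annihilates $D(L_f)$. For odd $p$ this forces $L_f=N_f$. For $p=2$, the lattice $L_f$ is one of the allowed sublattices of $BW_{16}$. So $f$ is of Leech type on $L$.

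We may therefore assume:

- $n=m$ and $h=g$;
- $\rho(f)\ge1$ for every power $f$ with $1<|f|<m$;
- either $\rho(g)=1-1/m$ or $\rho(g)\ge1$.

Let $r_t$ count the eigenvalues of $g$ of order $t$. If $r_d>0$, then $W_1^{(m/d)a'}\ne0$ by similarity. The type of $(m/d)a'$ has order $d$, so (1) gives
$$r_d>0\ \Longrightarrow\ \rho(g^{m/d})\le1.\tag{5}$$

Normalize $b(a,a')=1/m$. Then $\mathcal C=(A\oplus A')\perp D$, where $D\cong A^\perp/A\cong D(L)$ as a finite quadratic module.

### Step 2. The case $D\ne0$

Let $\nu\in D$. The cosets $a+A'$ and $a+\nu+A'$ give irreducible $V_{L'}$-modules twisted by the same generator of $\langle\hat g'\rangle$. By (F4), some $\sigma\in\operatorname{Hom}(L'/(1-g')L',\mathbb C^*)$ carries the first to the second.

This $\sigma$ commutes with $\hat g'$, so it acts on $W$. We have $\sigma a=a+\nu+ja'$ for some $j$; this is an Eichler transformation. Since $q(\sigma a)=0$,
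$$b(a,\sigma a)=j/m=-q(\nu).\tag{6}$$

If some $q(\nu)$ has order strictly between $1$ and $m$, the induction hypothesis applies to $A$ and $\sigma A$. So assume that every nonzero value of $q$ on $D$ has order $m$.

Each nontrivial Sylow subgroup of $D$ is nondegenerate, so $q$ is nonzero on it. Hence $m$ is a power of a prime $p$, and $D$ is a $p$-group. The identity $q(p\nu)=p^2q(\nu)$ then gives $m=p$ or $m=p^2$. If $m=p$, then (6) and (F5) finish the proof.

We show that $m=p^2$ is impossible. Here $r_m>0$. By (3), (5) and $\rho(g^p)\ge1$,
$$r_m(1+p^{-3})+r_p(1+p^{-1})\in\{24,\ 24-24p^{-2}\},\qquad r_m\ge\frac{24p}{p+1}.$$
Also $p(p-1)$ divides $r_m$ and $r_m<24$, so $p\le5$. The integer solutions are
$$(p,r_m,r_p)=(2,16,0),\ (2,16,4),\ (2,20,1),\ (3,18,2),\ (3,18,4).$$
The third has $r_2>0$ and $\rho(g^2)=5/4$, contradicting (5). For the others, decompose $D$ into indecomposable quadratic modules [Ni, §1.8].

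*If $p=3$*, every component must be $\mathbb Z_9$. Then $3D$ is isotropic and $|3D|^2=|D|$. So $L$ has an even unimodular overlattice, which is impossible in rank 20 or 22.

*If $p=2$*, the nonzero values of $q$ are $\pm\frac14$. Each component is therefore $\mathbb Z_2$, or $\mathbb Z_4^2$ with form $xy/4$ or $(x^2+xy+y^2)/4$. A component $\mathbb Z_4^2$ takes both values $\pm\frac14$. No two components share a nonzero value, since otherwise $\frac12$ would be a value. Hence $|D|\le16$.

On the other hand, for $(2,16,0)$ we have $\rho(g)=3/4$, so $\dim T=1$ as in Step 1. Then (2) gives $|D|=2^8$. For $(2,16,4)$ we have $\rho(g)=1$. The only summand of $M_{a'}$ with integral weights is $W^{a'}$, so $T=W_1^{a'}$ has dimension 8. Then (2) gives $|D|=2^{12}/8^2=2^6$. Both contradict $|D|\le16$.

### Step 3. The case $D=0$

Now $L$ is even, unimodular and rootless. We claim that there is a power $f$, of some order $d$, such that
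$$L_f\text{ is an orthogonal summand of }L,\qquad \rho(f)\in\{1,\ 1-1/d\}.\tag{7}$$
If $\rho(g)=1-1/m$, take $f=g$. So assume that all nontrivial powers have $\rho\ge1$.

Let $S=\{t:r_t>0\}$. By (5), $\rho(g^{m/d})=1$ for all $d\in S$. For $E\subseteq S$ put $r(E)=\sum_{t\in E}r_t$. For a prime $p\mid m$, let $S_p$ consist of the $t\in S$ divisible by the full $p$-part of $m$. The inequality $\rho(g^{m/p})\ge1$ says
$$r(S_p)\ge\frac{24p}{p+1}.\tag{8}$$
Thus $r(S_2)\ge16$, and $r(S_p)\ge18$ for odd $p$.

Call distinct primes $p,l$ *adjacent* if $pl$ divides some $d\in S$. If $p\mid d$, the $(m/d)$-th power of an eigenvalue with order in $S_p$ has order divisible by $p$. So (3) gives
$$r(S_p\cup S_l)\le28\quad\text{for adjacent }p,l.\tag{9}$$

Let $p$ be the largest prime dividing $m$. Let $\Pi$ consist of $p$ and the primes adjacent to it. We show:

(i) $\bigcap_{l\in\Pi}S_l\ne\emptyset$;

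(ii) no prime outside $\Pi$ is adjacent to a prime in $\Pi$.

If $p\le3$, then (i) follows from (8) and (9), and (ii) is trivial. Let $p\ge5$. Then (3) gives $(1-\frac1{2p})\,r(S_p)\le24$, and for adjacent $l$ it gives
$$\Big(1-\frac1{2p}\Big)r(S_p)+\frac56\,r(S_l\setminus S_p)\le24 .$$
Moreover $p-1$ divides $r(S_p)$, and $(p-1)(l-1)$ divides $r(S_p\cap S_l)$. Together with (8), this leaves the following possibilities for primes $l$ adjacent to $p$.

- If $p=5$, then $r(S_5)\in\{20,24\}$ and $r(S_l\setminus S_5)\le7$. Hence $r(S_5\cap S_l)\ge12$ for $l=2$, and $r(S_5\cap S_l)\ge16$ for $l=3$. Since $12+16>24$, (i) holds.
- If $p\ge7$, then $r(S_p)=24$, $p\in\{7,13\}$, and $r(S_l\setminus S_p)\le2$. For $l=2$ we get $r(S_p\cap S_l)\ge14$. For odd $l$, the number $r(S_p\cap S_l)$ is at least 16 and divisible by 12, so $S_p\subseteq S_l$. Again (i) holds.

For (ii), suppose that $l'\notin\Pi$ is adjacent to $l\in\Pi$. Then $l\ne p$ and $S_{l'}\cap S_p=\emptyset$, so
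$$r(S_{l'}\cup S_l)\ge r(S_{l'})+r(S_l\cap S_p)\ge\min(18+12,\ 16+16)=30 .$$
This contradicts (9).

Choose $d$ in the intersection in (i), and let $f=g^{m/d}$. By (i) and (ii), each $t\in S$ either divides $d$ or is prime to $d$. The lattice $L_f$ corresponds to the orders dividing $d$. For coprime $t,t'>1$, the polynomials $\Phi_t$ and $\Phi_{t'}$ generate the unit ideal of $\mathbb Z[x]$. So $L_f$ is an orthogonal summand of $L$, and (7) is proved.

By (7) and (3), $L_f$ is an even unimodular rootless lattice of rank at most 28. Hence $L_f\cong\Lambda$ [CS, Ch. 12 and 16].

The elements of prime order in $O(\Lambda)$ with nonzero fixed vectors have the prime-order Frame shapes listed in §1, or the shape $3^8$ [HL]. Among them, only the three exceptional shapes have $\rho\ge1$. So if a prime-order power of $f$ fixes a nonzero vector of $L_f$, that power is of exceptional type.

Otherwise $f$ has characteristic polynomial $\Phi_d^{24/\varphi(d)}$ on $L_f$, and $\rho(f)=\kappa(d)\ne1$. By (7), $\kappa(d)=1-1/d$. This means that $d$ is squarefree with an even number of prime factors. Since $\varphi(d)\mid24$, we get
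$$d\in\{6,10,14,15,21,26,35,39\},$$
and $f$ is of regular type. ∎

## 7. Conclusion and examples

*Proof of Theorem 1.1.* The stabilizer of $A$ is $G_0$, so part (1) follows from Proposition 3.1. If no power of $g$ is of Leech type, Theorem 6.1 gives $b(A,\tau A)=0$ for every $\tau\in\operatorname{Aut}W$. The orbit of $A$ is then exactly the set described in Proposition 3.1, which proves part (2). Part (3) was proved in §4. ∎

*Proof of Corollary 1.2.* Suppose that $W$ has an extra automorphism and no power of $g$ is of Leech type. Then there is $N\in\mathcal N(L,g)$ with $k=k_N>1$. Let $h$ be a power of $g^{n/k}$ of prime order $p$.

An element of a Weyl group is a product of reflections in roots orthogonal to its fixed space [Hu, §1.12]. So $h\in\operatorname{Weyl}(N_h)$. The group $N_h/L_h$ is cyclic and nontrivial. It is annihilated by $1-h$, and hence by $p$. Thus $N_h\in\mathcal N(L_h,h)$. By Proposition 3.1 and (F5), $L_h$ is obtained by Construction B.

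For the second statement, any $N\ne L$ in $\mathcal N(L,g)$ has a root $\alpha$, and $(1-g)\alpha$ is a nonzero vector of $L$ of norm at most 8. The lattices $\Lambda_\gamma$ in our list have minimal norm 4. The allowed sublattices of $BW_{16}$ contain $2BW_{16}^*$, which has minimal norm 8. So if $L$ has minimal norm greater than 8, Theorem 1.1(2) applies with $\iota(L,g)=1$. ∎

The bound 8 is sharp. For $L=\sqrt8\,\mathbb Z$ and $g=-1$, the formula gives $\iota=3$ and $|\operatorname{Aut}W|=6$.

**Example 7.1 (fourvolutions).** Let $g^2=-1$. Then $\mathcal N(L,g)\setminus\{L\}$ consists of the $g$-stable even overlattices of index 2 with root system $A_1^{\operatorname{rank}L}$. Each contributes 1 to $\iota(L,g)$. Hence
$$[\operatorname{Aut}W:G_0]=1+\#\{\text{such overlattices}\},$$
provided that $L$ is not $\sqrt2E_8$, $\sqrt2D_{12}^+$ or one of the allowed sublattices of $BW_{16}$.

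Such overlattices do exist. Take $N=A_1^{2j}$ and $L=\sqrt2D_{2j}$. In $\operatorname{Aut}V_{A_1}=SO_3(\mathbb C)$, let $z$ be the half-turn about the Cartan axis, and let $\xi$ be a quarter-turn about a perpendicular axis. Then $V_L=V_N^\chi$ with $\chi=z^{\otimes2j}$.

Let $\hat g$ act on each of the $j$ pairs of tensor factors by $u\otimes u'\mapsto\xi^2u'\otimes u$. This is a lift of an isometry $g$ with $g^2=-1$. The automorphism $\sigma=\xi^{\otimes2j}$ commutes with $\hat g$ and satisfies $\sigma\chi\sigma^{-1}=\hat g^2\chi$. It thus preserves $W$ but not the $W$-module $V_L$, so it is extra.

This contradicts [CL1, Theorem 4.4] for every $j$, and the main theorem of [CL2] at least for every $j\ge13$. The proof in [CL1] uses one triality automorphism for both modules $V_{\lambda+L}^{\pm}$, although it carries $V_L^-$ to only one of them.

**Example 7.2 (an exceptional type).** Let $L=\Lambda_\gamma$, where $\gamma$ has shape $5^5/1$. Then $D(L)\cong\mathbb Z_5^3$, $\rho(\gamma)=1$ and $\dim T=5$. For $g=\gamma$ there are extra automorphisms [LS]. We show that there are none for $g=-\gamma$, although $\gamma$ is a power of this $g$.

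Here $D(L)^g=0$, so $A^\perp=A$. Suppose that $A'=\tau A\ne A$. Only the powers of $\gamma$ act trivially on $D(L)$, so $m=5$ and $5a'=5a$. The summands of $M_{a'}$ with integral weights are $W^{a'}$ and $W^{6a'}$. The second has no weight-one vector, because $g$ has no eigenvalue of order 5.

Hence $T\subseteq W^{a'}$, and $\hat g$ acts on $T$ as a scalar. But $\hat g$ conjugates the operator of $\beta\in L/(1-\gamma)L\cong\mathbb Z_5^5$ to a multiple of the operator of $-\beta$. So all these operators are scalars, contradicting the irreducibility of the 5-dimensional space $T$.
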